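\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Popularity under Matroid Constraints: A Positroid Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study bipartite matchings where each vertex ranks its edges strictly and has a matroid constraint on them. Efficient algorithms are known for finding some popular matching in this model, and some popular perfect matching. We settle the complexity of two further problems: \emph{testing} a given matching for popularity, and finding a popular perfect matching of \emph{minimum cost}. For perfect matchings there is a sharp boundary. If every connected component of every matroid is a \emph{positroid} with respect to the preference order, then both problems can be solved in polynomial time, because popular perfect matchings are the projections of the kernels of a colorful instance. This was previously known for capacity constraints. If any one other ordered matroid is allowed, then testing is coNP-complete and the min-cost problem is $\Sigma_2^p$-complete. Both problems are equally hard for popularity among all matchings, already in hospitals/residents instances with capacities at most two and one class quota per hospital.
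\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $G=(A\cup B,E)$ be a bipartite graph, possibly with parallel edges, whose two sides are \emph{agents} and \emph{jobs}. Each vertex $v$ has a strict order $\succ_v$ on the set $\delta(v)$ of its edges. In many markets a capacity alone does not describe the sets of partners that $v$ can accept. A hospital may limit the number of residents from each specialty, and a department may cap the number of admissions below a certain rank. A standard model for such rules gives $v$ a matroid $\cM_v$ on $\delta(v)$. Capacities correspond to uniform matroids and nested quotas to laminar matroids.

\begin{definition}
A set $M\subseteq E$ is a matching if $M(v)=M\cap\delta(v)$ is independent in $\cM_v$ for every vertex $v$. It is perfect if $M(v)$ is a base of $\cM_v$ for every $v$.
\end{definition}

We assume throughout that $G$ has a perfect matching and that the matroids are given by independence oracles. A matroid together with a strict order on its elements is an \emph{ordered matroid}. Its minors inherit the order.

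\paragraph{\bf Popularity.}
We use the voting rule of Kamiyama~\cite{Kam20} and Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY24}, which extends the rule of Brandl and Kavitha~\cite{BK19} for capacities. For distinct $e,f\in\delta(v)$, put $\vote_v(e,f)=1$ if $e\succ_v f$ and $\vote_v(e,f)=-1$ otherwise. A \emph{pairing} for two bases $S,T$ of $\cM_v$ is a perfect matching $P$ between $S\setminus T$ and $T\setminus S$ such that $S-e+f$ is a base for each $(e,f)\in P$. Vertex $v$ compares $S$ with $T$ through the pairing that is worst for $S$:
\[
\vote_v(S,T)=\min_P\sum_{(e,f)\in P}\vote_v(e,f),
\qquad
\Delta(M,N)=\sum_{v\in A\cup B}\vote_v(M(v),N(v)).
\]

\begin{definition}
A popular perfect matching is a perfect matching $M$ with $\Delta(M,N)\ge 0$ for every perfect matching $N$.
\end{definition}

The rule extends to matchings that are not perfect (see Section~\ref{sec:hard}). A matching is \emph{popular} if $\Delta(M,N)\ge0$ for every matching $N$.

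\paragraph{\bf Our problems.}
For arbitrary matroids, one can efficiently find a max-size popular matching~\cite{CKY24} and a popular perfect matching~\cite{CKTY}. These algorithms construct particular solutions, and they leave two basic questions unanswered. Can we tell whether a \emph{given} matching is popular? Given $\cost:E\to\mathbb{Q}$, can we find a \emph{cheapest} popular perfect matching? As far as we know, the complexity of both problems has been open under matroid constraints, even laminar ones.

When all constraints are capacities, Kavitha and Makino~\cite{KM24} solved the second problem. They replace each edge by parallel copies of different colors, which the two sides rank in opposite orders. They then prove that the popular perfect matchings are precisely the stable matchings of this colorful instance with the colors erased. The construction makes sense for all matroids, but the following example shows that the conclusion can fail.

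\paragraph{\bf A quota that matters.}
A job $b$ has capacity~2 and four edges $x_1\succ_b x_2\succ_b x_3\succ_b x_4$. It accepts at most one of $x_1,x_3$. There are two agents $a,a'$ of capacity~1, whose edges are $x_4\succ_a x_1$ and $x_3\succ_{a'}x_2$. The matching $M=\{x_2,x_4\}$ ties with each of the other two perfect matchings, $\{x_1,x_2\}$ and $\{x_3,x_4\}$. So $M$ is a popular perfect matching. However, the four exchanges that lead from $M$ to $\{x_1,x_3\}$ are individually feasible, and three of the four votes can go against $M$. Only the quota protects $M$. We will see that no coloring of such a matching is stable.

Here it is essential that the class $\{x_1,x_3\}$ alternates with the other two edges in $b$'s list. Thus the right condition has to involve the matroid and the order together.

\paragraph{\bf Positroids.}
An ordered matroid is a \emph{positroid}~\cite{Pos06} if it is represented by a real matrix of full row rank whose columns appear in the given order and whose maximal minors are all nonnegative. Equivalently, its base polytope is described by upper and lower bounds on intervals of the order~\cite[Proposition~5.6]{ARW16}. Examples are uniform matroids, laminar quotas whose classes are intervals of the preference list, and lattice path matroids, in which each seat is open to a range of ranks~\cite{Oh11}. Our first two results show that positroids mark the limit of tractability.

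\begin{theorem}
\label{thm:easy}
Suppose that, for every vertex $v$, each connected component of $\cM_v$ is a positroid with respect to $\succ_v$. Then in polynomial time we can test whether a given matching is a popular perfect matching, and we can compute a min-cost popular perfect matching.
\end{theorem}

\begin{theorem}
\label{thm:hard}
Fix any ordered matroid $\cN$ that has a connected component which is not a positroid. Consider instances where all agents have capacity~1 and each job has capacity~1 or carries a copy of $\cN$. Testing whether a matching is a popular perfect matching is coNP-complete, and deciding whether there is a popular perfect matching of cost at most $k$ is $\Sigma_2^p$-complete.
\end{theorem}

The components in Theorem~\ref{thm:easy} may interleave arbitrarily, so the theorem also covers all partition matroids. Our third result is for the original notion of popularity.

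\begin{theorem}
\label{thm:all}
Testing whether a matching is popular is coNP-complete, and deciding whether there is a popular matching of cost at most $k$ is $\Sigma_2^p$-complete. This holds for simple graphs where all agents have capacity~1 and each job either has capacity~1, or has capacity~2 and four neighbors, two of which form a class with quota~1.
\end{theorem}

\subsection{Background and Related Results}
G\"ardenfors~\cite{Gar75} introduced popularity for one-to-one instances. In that setting popularity can be tested in polynomial time~\cite{BIM10}, while a min-cost popular matching is NP-hard to find~\cite{FKPZ19}. Kavitha used a system of levels, the precursor of colors, to find a matching that is popular among maximum matchings~\cite{Kav14}, and later to find a cheapest one~\cite{Kav24}. Popularity with capacities was studied in~\cite{BK19,NR17}, and Kir\'aly and M\'esz\'aros-Karkus~\cite{KMK20} characterized popular matchings in that model. The work closest to ours is~\cite{KM24}, whose main theorem is the case of Theorem~\ref{thm:easy} where all matroids are uniform.

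Stable matchings under matroid constraints are the \emph{matroid kernels} of Fleiner~\cite{Fle01,Fle03}. Class quotas were studied by Huang~\cite{Hua10} for stability and by Nasre and Rawat~\cite{NR17} for popularity. Kamiyama~\cite{Kam20} defined popularity for general matroids. The max-size problem was solved by Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY24}, and Cs\'aji, Kir\'aly, Takazawa, and Yokoi~\cite{CKTY} showed how to find a matching that is popular among those of maximum weight. Colored copies of elements already appear in this line of work, where they are used to construct one solution.

The paper~\cite{CKY24} also proves that verification is coNP-hard under a different, lexicographic voting rule. Our hardness results concern the standard rule, under which solutions always exist and are easy to find. If only the agents vote and each has capacity~1, then testing popularity is a weighted matroid intersection problem. See~\cite{KMSY24,IKMT26} for algorithms in that model.

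Several characterizations of positroids through crossing sets are known. We refer to Blum~\cite{Blu01}, Ardila, Rinc\'on, and Williams~\cite{ARW16}, and Bonin~\cite{Bon24}. Proposition~\ref{prop:positroid} is a variant of these, and we derive it from a theorem in~\cite{ARW16}. We know of no earlier connection between positroids and popularity.

\subsection{Techniques}
We follow the plan of~\cite{KM24}. It first shows that popularity is the absence of positive alternating cycles, and then turns vertex potentials into colors. The obstacle is that a positive cycle need not lead to a feasible matching. In~\cite{KM24} this happens only when a cycle uses two clones of one edge, and the cycle is then split in two with no loss of weight. With matroids a cycle can be infeasible because of a circuit of any size, and splitting it can lose votes.

In Section~\ref{sec:cycles} we show that a minimal infeasible exchange is a circuit-hyperplane of a minor. In a positroid, this forces the entering and leaving edges to be separated in the preference order. All ways of pairing them then give the same vote, which lets us split the cycle. Section~\ref{sec:kernel} builds the colorful instance and proves Theorem~\ref{thm:easy}.

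Every ordered matroid outside Theorem~\ref{thm:easy} has the job $b$ of our example as a minor, up to a cyclic shift of its list. In Section~\ref{sec:hard} we use this job to forbid two distant steps of a cycle from occurring together. This leads to the problem of finding a path that avoids forbidden pairs, introduced by Gabow, Maheshwari, and Osterweil~\cite{GMO76}.

\section{A characterization by positive cycles}
\label{sec:cycles}
Let $S$ be a base of a matroid $\cM$. The \emph{exchange graph} $X(S)$ is the bipartite graph on the ground set that joins $e\in S$ to $f\notin S$ whenever $S-e+f$ is a base. We use four standard facts~\cite{Oxl11,Sch03}.
\begin{itemize}
\item[(F1)] For every base $T$, the graph $X(S)$ has a perfect matching between $S\setminus T$ and $T\setminus S$.
\item[(F2)] If $U\subseteq S$, $V\cap S=\emptyset$, and $X(S)$ has exactly one perfect matching between $U$ and $V$, then $(S\setminus U)\cup V$ is a base.
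\item[(F3)] For a set $Y$, contract $S\setminus Y$ and delete all other elements outside $Y$. The resulting minor has the base $S\cap Y$, whose exchange graph is the induced subgraph $X(S)[Y]$.
\item[(F4)] $\cM$ is connected if and only if $X(S)$ is connected.
\end{itemize}

Two disjoint subsets $U,V$ of an ordered set \emph{cross} if two elements of $U$ and two elements of $V$ alternate in the order. When $U$ and $V$ are pairs, this says that the corresponding chords cross if the order is drawn on a circle. If $U$ and $V$ do not cross, then $U\cup V$ splits into at most three consecutive blocks, each contained in $U$ or in $V$. So one of the two sets is an interval of $U\cup V$.

\subsection{An excluded minor}

\begin{definition}
A crossed wheel is an ordered matroid of rank two on $x_1\succ x_2\succ x_3\succ x_4$ in which exactly one pair is not a base, this pair being $\{x_1,x_3\}$ or $\{x_2,x_4\}$.
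\end{definition}

The underlying matroid is that of the wheel with two spokes. It is connected, so a crossed wheel minor of a direct sum is a minor of one summand.

\begin{proposition}
\label{prop:positroid}
An ordered matroid has no crossed wheel minor if and only if each of its connected components is a positroid.
\end{proposition}
\begin{proof}
Minors of positroids are positroids~\cite[Proposition~3.5]{ARW16}. The maximal minors of a $2\times4$ matrix satisfy $p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$. In a nonnegative representation of a crossed wheel, the left side would be zero and the right side positive. This proves the ``if'' direction.

For the other direction we use the following claim, which is proved afterwards.

\begin{claim}
If an exchange graph of $\cM$ has an induced path $y_0y_1\cdots y_k$ with $k\ge3$ whose first and last edges cross, then $\cM$ has a crossed wheel minor.
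\end{claim}

Let $\cM$ be a connected ordered matroid that is not a positroid. Its rank is at least two. By~\cite[Proposition~5.6]{ARW16}, in the form stated in~\cite[Theorem~1.2]{Bon24}, there is a flat $F$ such that $\cM|F$ and $\cM/F$ are connected and neither $F$ nor its complement $\bar F$ is an interval. So $F$ and $\bar F$ cross.

Choose a base $S$ such that $S\cap F$ spans $F$. Then $X(S)$ has no edge between $F\setminus S$ and $S\setminus F$. The graphs $X(S)[F]$ and $X(S)[\bar F]$ are exchange graphs of $\cM|F$ and $\cM/F$, so both are connected by (F4).

Take a pair $\{p,p'\}\subseteq F$ that crosses a pair $\{q,q'\}\subseteq\bar F$. A path from $q$ to $q'$ in $X(S)[\bar F]$ has an edge $e_2$ that crosses $\{p,p'\}$. In turn, a path from $p$ to $p'$ in $X(S)[F]$ has an edge $e_1$ that crosses $e_2$. Since $X(S)$ is bipartite and has no edge between $F\setminus S$ and $S\setminus F$, at most one edge joins an end of $e_1$ to an end of $e_2$.

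As $X(S)$ is connected, we can take a shortest path from an end of $e_1$ to an end of $e_2$ and add $e_1$ and $e_2$ to it. The result is an induced path, since any chord would contradict bipartiteness, the choice of a shortest path, or the last sentence of the previous paragraph. The claim now gives a crossed wheel minor. \qed
\end{proof}

\begin{proof}[of the claim]
We use induction on $k$. By (F3) we may assume that the path is the whole exchange graph $X(S)$.

Let $k=3$. After reversing the path if necessary, $S=\{y_0,y_2\}$. The three edges show that $\{y_1,y_2\}$, $\{y_0,y_1\}$, and $\{y_0,y_3\}$ are bases, and $\{y_1,y_3\}$ is a base by (F2). The pair $\{y_2,y_3\}$ is not a base because $y_0y_3$ is not an edge. This pair crosses $\{y_0,y_1\}$, so $\cM$ is a crossed wheel.

Let $k\ge4$. The only neighbor of $y_0$ is $y_1$. Hence $\{y_0,y_1\}$ is a circuit if $y_0\notin S$ and a cocircuit if $y_0\in S$. In both cases, swapping $y_0$ and $y_1$ is an automorphism of the unordered matroid. So $y_1y_0y_2\cdots y_k$ is also an exchange graph of $\cM$. The chord $\{y_{k-1},y_k\}$ separates $y_0$ from $y_1$, so it separates $y_2$ from one of them. Thus the induction hypothesis applies to $y_1y_2\cdots y_k$ or to $y_0y_2\cdots y_k$. \qed
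\end{proof}

\subsection{Positive cycles}
Let $\cM_A=\bigoplus_{a\in A}\cM_a$, and order $E$ by any strict order $\succ_A$ that extends the orders of the agents. Define $\cM_B$ and $\succ_B$ in the same way. Perfect matchings are the common bases of $\cM_A$ and $\cM_B$. An exchange graph of a direct sum is the disjoint union of exchange graphs of the summands. Hence a pairing in $\cM_A$ is just a choice of one pairing at each agent, and likewise for $\cM_B$.

For a perfect matching $M$, define a weighted digraph $D_M$ with node set $E$. For $e\in M$ and $f\notin M$ it has
\begin{itemize}
\item an \emph{$A$-arc} $(e,f)$ if $M-e+f$ is a base of $\cM_A$, of weight $1$ if $f\succ_A e$ and $-1$ otherwise;
\item a \emph{$B$-arc} $(f,e)$ if $M-e+f$ is a base of $\cM_B$, of weight $1$ if $f\succ_B e$ and $-1$ otherwise.
\end{itemize}
So the weight $\wt$ of an arc is a vote against $M$. In the example of Section~\ref{sec:intro}, the cycle $x_4x_1x_2x_3$ has weight~2.

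\begin{theorem}
\label{thm:cycles}
Let $M$ be a perfect matching. If $D_M$ has no cycle of positive weight, then $M$ is a popular perfect matching. The converse holds if no $\cM_v$ has a crossed wheel minor.
\end{theorem}

The converse rests on the next lemma, whose proof follows that of the theorem. In the lemma, an edge $(e,f)$ of $X(S)$ with $e\in S$ has weight $1$ if $f\succ e$ and $-1$ otherwise. The lemma plays the role that Murota's unique-max lemma~\cite{Mur96} plays for valuated matroids.

\begin{lemma}
\label{lem:repair}
Let $S$ be a base of an ordered matroid with no crossed wheel minor, and let $P$ be a perfect matching in $X(S)$ between $U\subseteq S$ and $V$. If $(S\setminus U)\cup V$ is not a base, then $X(S)$ has a perfect matching $P'\ne P$ between $U$ and $V$ of the same weight as $P$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:cycles}]
Let $N$ be a perfect matching. At each vertex $v$, choose a pairing that attains $\vote_v(M(v),N(v))$. The corresponding arcs of $D_M$ enter and leave each node of $M\oplus N$ exactly once. So they form disjoint cycles of total weight $-\Delta(M,N)$. If no cycle is positive, then $\Delta(M,N)\ge0$.

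Now assume that no $\cM_v$ has a crossed wheel minor, so neither $\cM_A$ nor $\cM_B$ has one. Suppose that $D_M$ has a positive cycle. Among the positive cycles with the fewest nodes, let $C$ have the largest weight. Let $U$ and $V$ be its nodes inside and outside $M$, and let $P$ and $Q$ be its sets of $A$-arcs and $B$-arcs. We show that $N=(M\setminus U)\cup V$ is a perfect matching. Then $P$ and $Q$ are pairings, so $\Delta(M,N)\le-\wt(C)<0$, as required.

Suppose that $N$ is not a base of $\cM_A$; the case of $\cM_B$ is symmetric. Lemma~\ref{lem:repair} gives a set $P'\neq P$ of $A$-arcs that matches $U$ with $V$ and has $\wt(P')=\wt(P)$. We finish with the doubling argument from weighted matroid intersection (see~\cite[Chapter~41]{Sch03}).

Form the multiset consisting of $P$, $P'$, and two copies of $Q$. Its weight is $2\wt(C)$, and each node of $C$ has in-degree and out-degree two in it. An arc of $P'\setminus P$ and a subpath of $C$ form a cycle $C_0$ with fewer nodes than $C$. Remove $C_0$ and decompose the remaining arcs into cycles. A node of $C_0$ lies on only one of these, so at most one of them passes through all nodes of $C$. Every other cycle, including $C_0$, is shorter than $C$ and so has weight at most zero. Therefore a cycle through all nodes of $C$ does occur, and its weight is at least $2\wt(C)>\wt(C)$. This contradicts the choice of $C$. \qed
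\end{proof}

\begin{proof}[of Lemma~\ref{lem:repair}]
It is enough to replace a minimal subset of $P$ whose exchange does not give a base. So we may assume that every proper subset of $P$ gives a base. Let $k=|P|$ and note that $k\ge2$. Pass to the minor on $U\cup V$ given by (F3). In this minor $U$ is a base, $V$ is not a base, and $V-f+e$ is a base for each $(e,f)\in P$. It follows that $V$ is a circuit of rank $k-1$ and that it spans no element of $U$.

We claim that $U$ and $V$ do not cross. Otherwise there are $f,f'\in V$ for which both of the following sets are nonempty: the set $U_1$ of elements of $U$ lying between $f$ and $f'$ in the order, and $U_2=U\setminus U_1$. Contract $V\setminus\{f,f'\}$. We obtain a matroid of rank two in which $f$ and $f'$ are parallel. Since $V$ spans no element of $U$, the pairs $\{e,f\}$ and $\{e,f'\}$ are bases of this matroid for all $e\in U$. In particular, $U$ contains no loop.

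The set $U$ spans this matroid, so its elements are not all parallel. Being parallel is transitive, and hence some $e_1\in U_1$ and $e_2\in U_2$ are not parallel. The restriction to $\{e_1,e_2,f,f'\}$ is then a crossed wheel, a contradiction.

Thus $U$ or $V$ is an interval of $U\cup V$. If $U$ is an interval, then each $f\in V$ is above all of $U$ or below all of $U$, so the weight of an edge $(e,f)$ depends only on $f$. If $V$ is an interval, then it depends only on $e$. Either way, all perfect matchings between $U$ and $V$ have the same weight. Since $V$ is not a base, (F2) shows that $P$ is not the only one. \qed
\end{proof}

\section{A matroid kernel problem}
\label{sec:kernel}
We now describe the perfect matchings without positive cycles as the stable solutions of a single instance. The construction is the colorful instance of~\cite{Kav24,KM24} with matroids in place of capacities. Everything in Section~\ref{sec:colorful} holds for arbitrary matroids.

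\subsection{The colorful instance}
\label{sec:colorful}
Let $r$ be the size of a perfect matching and let $E^*=\{e_\gamma: e\in E,\ 1\le\gamma\le r\}$. We call $e_\gamma$ the copy of $e$ with \emph{color} $\gamma$. The matroids $\cM_A^*$ and $\cM_B^*$ on $E^*$ arise from $\cM_A$ and $\cM_B$ by replacing each element with its $r$ parallel copies. They are ordered as follows.
\begin{itemize}
\item In $\cM_A^*$ a smaller color is better, and copies of equal color are ordered by $\succ_A$.
\item In $\cM_B^*$ a larger color is better, and copies of equal color are ordered by $\succ_B$.
\end{itemize}

Let $K$ be a common independent set. An element $x\notin K$ is \emph{dominated} in one of the two matroids if it is spanned there by the elements of $K$ that are better than $x$. The set $K$ is a \emph{kernel} if each $x\notin K$ is dominated in at least one of the matroids. A kernel contains at most one copy of each edge, and its \emph{projection} is the matching obtained by erasing the colors.

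\begin{theorem}[\cite{Fle01,Fle03}]
\label{thm:fleiner}
Any two ordered matroids on a common ground set have a kernel. Given independence oracles and rational costs on the elements, a min-cost kernel can be found in polynomial time.
\end{theorem}

\begin{lemma}
\label{lem:perfect}
The projection $M$ of a kernel $K$ is a perfect matching.
\end{lemma}
\begin{proof}
If $|M|<r$, then some color $\gamma$ does not occur in $K$. Split $M$ into the set $M_<$ of edges with color below $\gamma$ and the set $M_>$ of edges with color above $\gamma$. For each $f\in E$ the copy $f_\gamma$ is dominated. So $f$ is spanned by $M_<$ in $\cM_A$ or by $M_>$ in $\cM_B$. Every matching therefore has at most $|M_<|+|M_>|<r$ edges, a contradiction. \qed
\end{proof}

\begin{lemma}
\label{lem:colors}
A perfect matching $M$ is the projection of a kernel if and only if $D_M$ has no cycle of positive weight.
\end{lemma}
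\begin{proof}
For a coloring $c:M\to\{1,\dots,r\}$, let $K=\{e_{c(e)}:e\in M\}$. We first determine when $K$ is a kernel. Any other copy of an edge $e\in M$ is parallel to $e_{c(e)}$ and is worse than it in one of the two orders, so it is dominated.

Let $f\notin M$. The copy $f_\gamma$ is undominated in $\cM_A^*$ exactly when it is better than another element of its fundamental circuit. This means that some $A$-arc $(e,f)$ satisfies
\[
\gamma\le c(e)+\tfrac12\bigl(\wt(e,f)-1\bigr).
\]
Likewise, $f_\gamma$ is undominated in $\cM_B^*$ exactly when some $B$-arc $(f,e')$ satisfies
\[
\gamma\ge c(e')+\tfrac12\bigl(1-\wt(f,e')\bigr).
\]
Both bounds are integers. An integer $\gamma$ that meets both lies between $c(e')$ and $c(e)$, so it is a valid color. Hence $K$ is a kernel if and only if the lower bound always exceeds the upper bound, that is,
\begin{equation}
\label{eq:potential}
c(e')-c(e)\ \ge\ \tfrac12\bigl(\wt(e,f)+\wt(f,e')\bigr)
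\quad\text{for all $A$-arcs $(e,f)$ and $B$-arcs $(f,e')$.}
\end{equation}

If such a coloring exists, then adding up \eqref{eq:potential} around a cycle shows that its weight is at most zero. Conversely, suppose that no cycle is positive. For $e\in M$, let $\ell(e)$ be the largest weight of a walk in $D_M$ from a node of $M$ to $e$, where the walk with no arcs is allowed. The maximum is attained by a path. Such a path has an even number of arcs, at most $2(r-1)$, and each has weight $\pm1$. So $c(e)=1+\ell(e)/2$ lies in $\{1,\dots,r\}$. Extending a best walk to $e$ by the arcs $(e,f)$ and $(f,e')$ gives \eqref{eq:potential}. \qed
\end{proof}

\subsection{The algorithm}

\begin{proof}[of Theorem~\ref{thm:easy}]
By Proposition~\ref{prop:positroid}, no $\cM_v$ has a crossed wheel minor. By Theorem~\ref{thm:cycles}, we can test a perfect matching $M$ by building $D_M$ and searching for a positive cycle with the Bellman--Ford algorithm.

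Theorem~\ref{thm:cycles} and Lemmas~\ref{lem:perfect} and~\ref{lem:colors} show that the popular perfect matchings are exactly the projections of kernels. Give each copy $e_\gamma$ the cost of $e$, find a min-cost kernel by Theorem~\ref{thm:fleiner}, and return its projection. The ground set has $r|E|\le|E|^2$ elements, so this takes polynomial time. \qed
\end{proof}

The algorithm extends to the setting of~\cite{CKTY}, where only matchings of maximum utility compete. As in that paper, we remove the utilities by duality.

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:easy}, let $w:E\to\mathbb{Q}$ and let $\mathcal{F}$ be the set of perfect matchings that maximize $w$. In polynomial time we can find a min-cost $M\in\mathcal{F}$ subject to $\Delta(M,N)\ge0$ for all $N\in\mathcal{F}$.
\end{corollary}
\begin{proof}
Frank's algorithm~\cite{Fra81} finds a splitting $w=w_A+w_B$ such that $\mathcal{F}$ consists of the sets that are both $w_A$-maximum bases of $\cM_A$ and $w_B$-maximum bases of $\cM_B$. For an agent $v$, the $w_A$-maximum bases of $\cM_v$ are the bases of a matroid $\cM'_v$. This matroid is a direct sum of minors of $\cM_v$, so it has no crossed wheel minor.

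Let $P$ be a pairing in $\cM_v$ for two bases of $\cM'_v$. Each $(e,f)\in P$ has $w_A(f)\le w_A(e)$, and the two bases have equal weight. So equality holds for every pair, and $P$ is a pairing in $\cM'_v$. Conversely, each pairing in $\cM'_v$ is one in $\cM_v$. The same applies to jobs. Thus replacing each $\cM_v$ by $\cM'_v$ makes $\mathcal{F}$ the set of all perfect matchings and preserves $\Delta$ on $\mathcal{F}$. Now apply Theorem~\ref{thm:easy}. \qed
\end{proof}

\begin{remark}
A matroid satisfies the hypothesis of Theorem~\ref{thm:easy} for \emph{every} order if and only if it is a direct sum of uniform matroids. Indeed, uniform matroids are positroids in every order. A connected matroid that is not uniform has an exchange graph that is connected but not complete bipartite. This graph contains an induced path with three edges. If we order the elements so that its end edges cross, then the claim in the proof of Proposition~\ref{prop:positroid} gives a crossed wheel minor.
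\end{remark}

\section{A path problem with forbidden pairs}
\label{sec:hard}
This section proves Theorems~\ref{thm:hard} and~\ref{thm:all}. We first recall from~\cite{CKY24} how a vertex compares independent sets $S,T$ that need not be bases. A pairing is now a matching $P$ between $S\setminus T$ and $T\setminus S$ such that
\begin{itemize}
\item[(P1)] $S-e+f$ is independent for each $(e,f)\in P$;
\item[(P2)] $P$ covers each $f\in T\setminus S$ for which $S+f$ is dependent;
\item[(P3)] $P$ covers each $e\in S\setminus T$ for which $T+e$ is dependent;
\item[(P4)] $|P|=\min\{|S\setminus T|,|T\setminus S|\}$.
\end{itemize}
Its \emph{value} is $|S|-|T|+\sum_{(e,f)\in P}\vote_v(e,f)$, and $\vote_v(S,T)$ is the least value of a pairing. For bases this agrees with Section~\ref{sec:intro}.

A matching $N$, together with pairings of negative total value, certifies that $M$ is defeated. So the testing problems are in coNP and the cost problems are in $\Sigma_2^p$. It remains to prove hardness.

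\subsection{From formulas to routes}
Let $\psi$ be a CNF formula and let $Z$ be a set of its variables. We say that $J\subseteq Z$ \emph{kills} $\psi$ if no satisfying assignment of $\psi$ makes all variables in $J$ false. Deciding whether $\emptyset$ kills $\psi$ is coNP-hard.

\begin{lemma}
\label{lem:kill}
Given $\psi$, $Z$, and $k$, it is $\Sigma_2^p$-hard to decide whether some $J\subseteq Z$ with $|J|\le k$ kills~$\psi$.
\end{lemma}
\begin{proof}
Let $\varphi(u,w)$ be a CNF formula, where $u=(u_1,\dots,u_k)$. It is $\Sigma_2^p$-hard to decide whether some value of $u$ makes $\varphi(u,\cdot)$ unsatisfiable~\cite{Sto76,Wra76}. Introduce variables $p_i,q_i,d_i$ for $1\le i\le k$, and let $Z$ consist of all $p_i$ and $q_i$. The formula $\psi$ has the clauses $\neg d_i\vee p_i$ and $\neg d_i\vee q_i$ for each $i$. It also has the clause $C\vee d_1\vee\dots\vee d_k$ for each clause $C$ of
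\[
\varphi\ \wedge\ \bigwedge_i(\neg u_i\vee p_i)\ \wedge\ \bigwedge_i(u_i\vee q_i).
\]
If $J$ contains neither $p_i$ nor $q_i$ for some $i$, then $J$ does not kill $\psi$: make $d_i,p_i,q_i$ true and all other variables false.

Otherwise, $|J|\le k$ means that $J$ contains exactly one of $p_i,q_i$ for each $i$. Making $J$ false then forces all $d_i$ to be false. It also forces $u_i$ to be false if $p_i\in J$ and true if $q_i\in J$. The variables in $Z\setminus J$ can be made true. So $J$ kills $\psi$ if and only if $\varphi$ is unsatisfiable for this value of $u$, and every value of $u$ arises from such a set $J$. \qed
\end{proof}

Let $\psi$ have variables $z_1,\dots,z_n$ and nonempty clauses $C_1,\dots,C_m$. We build a digraph $H$ by joining \emph{junctions} $s_0,\dots,s_{n+m}$ with internally disjoint directed paths, called \emph{branches}.
\begin{itemize}
\item For each literal $\lambda\in\{z_i,\neg z_i\}$ there is a branch from $s_{i-1}$ to $s_i$. Its first interior node is the \emph{gate} of $z_i$ if $\lambda=z_i$ and $z_i\in Z$, and is a \emph{plain} node otherwise. This node is followed by one node $x_o$ for each occurrence $o$ of the opposite literal $\neg\lambda$ in $\psi$.
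\item For each occurrence $o$ of a literal in $C_j$ there is a branch $s_{n+j-1}\to y_o\to s_{n+j}$.
\item There is one more arc, the \emph{return arc} $(s_{n+m},s_0)$.
\end{itemize}
A \emph{route} is a path from $s_0$ to $s_{n+m}$. It is \emph{good for $J$} if it avoids the gates of the variables in $J$ and contains at most one of $x_o,y_o$ for each occurrence $o$.

A route chooses one literal of each variable, which we regard as true, and one occurrence in each clause. It contains both $x_o$ and $y_o$ exactly when it chooses the occurrence $o$ and the literal of $o$ is false. Hence a good route for $J$ exists if and only if $J$ does not kill $\psi$.

\subsection{From routes to elections}
We now construct the instance $G$. Each node $x$ of $H$ has an agent $a_x$, a job $b_x$, and a \emph{home edge} $h_x=(a_x,b_x)$. For each occurrence $o$, the jobs of $x_o$ and $y_o$ are one and the same job $b_o$. Each arc $(x,y)$ of $H$ gives a \emph{move edge} $(a_x,b_y)$. If only one arc enters $y$, we denote its move edge by $g_y$. Each gate $x$ has an additional agent $a'_x$, an additional job $b'_x$, and the edges $(a_x,b'_x)$, $(a'_x,b_x)$, and $(a'_x,b'_x)$. The graph $G$ is simple.

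All vertices other than the jobs $b_o$ have capacity~1. The preferences are as follows, with unspecified comparisons made arbitrarily.
\begin{itemize}
\item If $x$ is not a gate and $x\neq s_{n+m}$, then $a_x$ ranks its home edge first. The agent of $s_{n+m}$ has two edges and prefers the move edge of the return arc, which we call the \emph{return edge}.
\item If $x$ is a junction or a plain node, then $b_x$ ranks its home edge last.
\item The job $b_o$ has capacity~2 and accepts at most one of its two move edges. Its order is
\[
g_{y_o}\succ h_{y_o}\succ g_{x_o}\succ h_{x_o},
\]
so its ordered matroid is a crossed wheel.
\item At a gate $x$ with predecessor $x^-$ and successor $x^+$ in $H$, the lists of neighbors are
\begin{align*}
a_x&\colon\ b_x\succ b'_x\succ b_{x^+}, & b_x&\colon\ a'_x\succ a_{x^-}\succ a_x,\\
a'_x&\colon\ b'_x\succ b_x, & b'_x&\colon\ a_x\succ a'_x.
\end{align*}
\end{itemize}
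A gate $x$ is \emph{open} in a matching that contains $(a_x,b_x)$ and $(a'_x,b'_x)$. It is \emph{closed} in one that contains $(a_x,b'_x)$ and $(a'_x,b_x)$. For $J\subseteq Z$, let $M_J$ be the perfect matching that closes the gates of $J$, opens the other gates, and contains the home edges of all remaining nodes.

\begin{lemma}
\label{lem:election}
\begin{itemize}
\item[(a)] If there is a good route for $J$, then $\Delta(M_J,N)=-2$ for a perfect matching $N$ in which each vertex changes at most one edge.
\item[(b)] If there is no good route for $J$, then for every matching $N$, any pairings for $M_J(v)$ and $N(v)$ that satisfy (P1) and (P2) have nonnegative total value.
\end{itemize}
\end{lemma}
\begin{proof}
For $f\notin M_J$, let $\score(f)$ be the sum of the votes of its two ends for $f$ against their edges in $M_J$. Here the vote of a job $b_o$ is taken to be $+1$. The preferences give the following scores.
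\begin{itemize}
\item The return edge has score $2$.
\item A move edge that enters a closed gate has score $-2$.
\item Every other move edge has score $0$, since its agent votes $-1$ and its job votes $+1$.
\item The two edges of a gate's 4-cycle that are not in $M_J$ have score $0$, in either state of the gate.
\end{itemize}

Fix a matching $N$ and pairings that satisfy (P1) and (P2). Each $M_J(v)$ is a base, so each edge of $N\setminus M_J$ is paired at both of its ends. A job $b_o$ prefers the new edge in every possible pair except $(h_{y_o},g_{x_o})$. Let $t$ be the number of jobs $b_o$ that use this exceptional pair. The total value of the pairings is
\begin{equation}
\label{eq:total}
2\bigl(|M_J|-|N|\bigr)+2t-\sum_{f\in N\setminus M_J}\score(f).
\end{equation}

For (a), add the return arc to a good route. For each node $x$ of the resulting cycle, replace $h_x$ by the move edge of the cycle arc that leaves $x$. The gates on the route are open, and each job $b_o$ is visited at most once. So we obtain a perfect matching $N$ in which each vertex changes at most one edge. The pairings are unique and have $t=0$, and \eqref{eq:total} equals $-2$.

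For (b), suppose that \eqref{eq:total} is negative. Only the return edge has a positive score. Therefore $N$ is perfect, it contains the return edge, it contains no move edge that enters a closed gate, and $t=0$. We will find a good route for $J$.

Each job receives at most one new edge in $N$, and in that case it drops exactly one edge of $M_J$. So each agent that changes its edge \emph{displaces} exactly one agent, and displacement is a permutation of the agents that change their edges. Follow the cycle of this permutation that contains $a_{s_{n+m}}$, starting from $a_{s_0}$. Suppose that an agent $a_x$ on this cycle takes the move edge of an arc $(x,y)$.
\begin{itemize}
\item If $y$ is a junction or a plain node, then $a_x$ displaces $a_y$.
\item If $y=x_o$, then $a_x$ displaces $a_y$ because $t=0$.
\item If $y$ is a gate, then it is open, so $a_x$ displaces $a_y$. The agent $a_y$ cannot go to $b'_y$, since this would force $a'_y$ to go to $b_y$, which is taken by $a_x$.
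\item If $y=y_o$, then $a_x$ displaces $a_{y_o}$ or $a_{x_o}$. We call the second possibility a \emph{jump} from $x$ to $x_o$.
\end{itemize}
In each case the displaced agent again takes a move edge. The cycle thus gives a sequence of distinct nodes from $s_0$ to $s_{n+m}$ in which each step is an arc of $H$ or a jump.

A jump starts at one of $s_n,\dots,s_{n+m-1}$ and lands on a branch that precedes $s_n$. The only way forward from these branches to the clause branches is through $s_n$. So the sequence would visit $s_n$ both before and after its first jump, which is impossible. Hence there is no jump, and the sequence is a route. It avoids the closed gates. It does not contain both $x_o$ and $y_o$, because $N$ cannot contain both $g_{x_o}$ and $g_{y_o}$. So it is good for $J$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:election}, three statements are equivalent: $J$ kills $\psi$; $M_J$ is popular; $M_J$ is a popular perfect matching. Taking $Z=J=\emptyset$ shows that testing is coNP-hard for both notions.

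For the cost problems, start from an instance of Lemma~\ref{lem:kill}. Give each move edge cost $k+1$, give the edge $(a'_x,b_x)$ of each gate cost $1$, and give all other edges cost $0$. Then $\cost(M_J)=|J|$. A matching of cost at most $k$ has no move edge, so it is contained in some $M_J$. A proper subset of $M_J$ is not perfect, and it is not popular since $M_J$ defeats it. So, for either notion, a solution of cost at most $k$ exists if and only if some $J$ with $|J|\le k$ kills $\psi$. \qed
\end{proof}

\begin{remark}
The paper~\cite{CKY24} also defines super popular, defendable, and weakly defendable matchings, by varying the admissible pairings and the side that they favor. Super popularity is the strongest of these notions and weak defendability is the weakest. Part (b) of Lemma~\ref{lem:election} says that $M_J$ is super popular. In part (a) the pairings are unique in both directions, so $M_J$ is not weakly defendable. Hence our lower bounds hold for all of these notions.
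\end{remark}

\subsection{Arbitrary ordered matroids}

\begin{proof}[of Theorem~\ref{thm:hard}]
The previous proof establishes the theorem when $\cN$ is the crossed wheel whose dependent pair is in positions 1 and~3. We transfer it to other ordered matroids in two steps. Each step preserves the perfect matchings, their costs, and the values of $\Delta$ between them.

First let $\cN$ be the crossed wheel whose dependent pair is in positions 2 and~4. For each occurrence $o$, move $h_{x_o}$ from the bottom of $b_o$'s list to the top. Also reverse the list of $a_{x_o}$, which has only two edges. Now $b_o$ carries a copy of $\cN$.

Let $M,N$ be perfect matchings. If $h_{x_o}$ is in both or in neither, then the votes of $b_o$ and $a_{x_o}$ do not change. If $h_{x_o}\in M\setminus N$, then each pairing at $b_o$ has exactly one pair containing $h_{x_o}$. So the vote of $b_o$ for $M$ rises by~2, while the vote of $a_{x_o}$ falls by~2. If $h_{x_o}\in N\setminus M$, then both changes are reversed. In all cases $\Delta(M,N)$ stays the same.

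Now let $\cN$ be as in the theorem. By Proposition~\ref{prop:positroid} it has a crossed wheel minor. We can write this minor as $\cN/I\setminus D$, where $I$ is independent and the complement of $D$ is spanning~\cite{Oxl11}. The bases of $\cN$ that contain $I$ and avoid $D$ are then the sets $I\cup S$, where $S$ is a base of the minor.

Take the hard instance for this crossed wheel and extend each job $b_o$ as follows. For each element of $I$, add an agent adjacent only to $b_o$. For each element of $D$, add an agent adjacent to $b_o$ and to a new job of degree one. The new vertices have capacity~1 and arbitrary preferences, and the new edges have cost $0$. Identify the edges of $b_o$ with the elements of $\cN$, and give $b_o$ the matroid and the order of $\cN$.

Every perfect matching contains the edges of $I$ and avoids those of $D$. So the perfect matchings of the two instances correspond bijectively, with equal costs. The new vertices never vote, and the pairings at $b_o$ are those of the minor. Hence $\Delta$ is unchanged. \qed
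\end{proof}

\section{Conclusions and open problems}
We determined which ordered matroids allow popular perfect matchings to be recognized and optimized efficiently: unless $\mathrm{P}=\mathrm{NP}$, they are exactly those whose connected components are positroids. On this class the colorful instance of Kavitha and Makino captures every popular perfect matching. Outside it, testing is coNP-complete and optimization is $\Sigma_2^p$-complete, although one solution can always be found in polynomial time.

Our positive results concern perfect matchings only. Testing popularity among all matchings is coNP-complete in general by Theorem~\ref{thm:all}, but we do not know the precise class of ordered matroids for which it is tractable. Our reductions also use many jobs that carry a crossed wheel. It would be interesting to know the complexity of the min-cost problem when only a constant number of vertices violate the positroid condition.

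\end{document}
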